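\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\Tc}{T_{\text{c}}}
\newcommand{\md}{m_{\text{dyn}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Magnetic Inhibition Overcomes Magnetic Catalysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We prove that a strong magnetic field $B$ restores chiral symmetry
 in a model of lowest-Landau-level quarks whose interaction has a
 finite spatial resolution.  The couplings do not depend on $B$, and
 the quark one-loop gap equation predicts the Magnetic Catalysis at
 every field.  With all fluctuations included, and at any coupling
 strength, the chiral condensate at a fixed temperature $T>0$
 vanishes exactly above a finite field.  The critical temperature
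 tends to zero at least as fast as a power of $1/B$.  At $T=0$ the
 condensate grows no faster than $B^{3/4}\sqrt{\ln B}$, whereas its
 one-loop value is linear in $B$.
\end{abstract}

\maketitle

How does the quark vacuum respond to an arbitrarily strong magnetic
field?  The question matters for heavy-ion collisions, it can be put
to lattice QCD without a sign problem, and it has received two
opposite answers.  According to the \textit{Magnetic
Catalysis}~\cite{MC}, quarks in the lowest Landau level (LLL) pair
under any attraction.  In the Nambu--Jona-Lasinio (NJL) model with the
vertex $(G/2)[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\psi)^2]$ they
acquire a mass
\begin{equation}
 \md^2\propto\exp\Bigl(-\frac{4\pi^2}{eBG}\Bigr)\;,
\label{eq:MC}
\end{equation}
so the chiral-restoration temperature $\Tc$ should rise with $B$.  In
lattice QCD it falls~\cite{Bali}, and it is still falling at
$eB=9\;\text{GeV}^2$~\cite{DElia}.

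Fukushima and Hidaka~\cite{FH} proposed that fluctuations reverse the
trend when $B$ resolves the structure of hadrons, an effect they named
the \textit{Magnetic Inhibition}.  They found that the $\pi^0$ loop
adds to the vacuum potential a term proportional to
$eB\,\md^2\ln(1/\md^2)$, which opposes the quark loop.  Its
coefficient was left undetermined, and the restoration of the symmetry
at fixed $T>0$ was argued only qualitatively.

Later calculations disagree on the outcome.  A renormalization-group
study with anisotropic mesons found a monotonically rising
$\Tc$~\cite{KK}.  Meson corrections to the NJL model~\cite{Mao} and
truncated functional equations for QCD~\cite{DSE} give a $\Tc$ that
first falls and then rises again.  A falling $\Tc$ over a finite range
of $B$ has also been obtained in nonlocal mean-field
models~\cite{Pagura} and from gluon screening~\cite{Gao}.  On the
lattice the effect has been traced to the quark
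determinant~\cite{BEK}.  These results are numerical or rest on
truncations.  We know of no proof, in a quark model with
$B$-independent couplings, that fluctuations defeat the catalysis.  The
purpose of this work is to give one.

The argument starts from the structure scale.  For a strictly
pointlike vertex, rescaling the transverse coordinates shows that the
LLL dynamics depends on $B$ only through $eBG$.  We therefore let the
interaction have a finite resolution $1/\Lambda$.  One resolution cell
then holds
\begin{equation}
 n=\frac{eB}{2\pi\Lambda^2}
\end{equation}
Landau states.  For large $n$ their determinant forces the field that
mediates the interaction to be almost independent of imaginary time.
A static field cannot close the Matsubara gap $\pi T$, so it cannot
support a condensate.  Most of the work lies in showing that the rare
non-static regions cannot do so either.

Let us define the model, in units $\Lambda=1$.  Space is a torus of
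even side $L$, with $nL^2$ an integer.  The transverse plane is
continuous and is divided into unit squares $x$ with indicator
functions $\chi_x$.  We write $P$ for the LLL projector and
$u_x=P\chi_xP$.  The coordinate $z$ along $B$ is an integer.  The link
from the site $i=(x,z)$ to $(x,z+1)$ carries a matrix $U_i$ in SU($N$),
or in U(1) with $N=1$.  The Hamiltonian is
\begin{align}
 H&=-\frac{g^2}{2}\sum_i\nabla_i^2+W(U)
   +\psi^\dagger\bigl[\sigma_3h(U)+m\sigma_1\bigr]\psi\;,\notag\\
 h(U)&=\frac12\sum_{x,z}|z+1\rangle\langle z|\otimes u_x\otimes U_{x,z}
   +\text{h.c.}
\label{eq:H}
\end{align}
Here $\psi$ is the two-component LLL quark field, $m$ is the current
mass, and $\nabla_i^2$ is the Laplacian on the group.  The potential
$W=\sum_iW_i$ is any sum of continuous, uniformly bounded terms of
fixed finite range.  Neither $g$ nor $W$ depends on $B$.  The links
represent the $z$ component of a vector boson, and no Gauss law is
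imposed.  The two zeros of the dispersion $\cos p_z$ give two flavors.
At $m=0$ the two components of $\psi$ are separately conserved.  This
exact $\mathrm{U(1)}\times\mathrm{U(1)}$ is the chiral symmetry whose
Nambu-Goldstone boson would be $\pi^0$.  Its order parameter is
$\Sigma(0^+)$, where
\begin{equation}
 \Sigma(m)=\limsup_{L\to\infty}L^{-3}
  \bigl|\langle\psi^\dagger\sigma_1\psi\rangle\bigr|\;.
\end{equation}

For comparison we first work at the quark one-loop level.  Take
$U_i=e^{iA_i}$ and $W_i=(1-\cos A_i)/2G$ with small $G$.  Eliminating
the heavy field $A_i$ gives the interaction $-G\sum_iJ_i^2$, where
$J_i$ is the quark current on the link.  For a condensate $\sigma$ per
Landau state and flavor, the exchange energy per state is
$-G\nu\sigma^2/2$, with
\begin{equation}
 \nu=\frac{\tr u_x^2}{n}
 =\biggl[\int_{-\sqrt n}^{\sqrt n}\!dy\,e^{-\pi y^2}
  \Bigl(1-\frac{|y|}{\sqrt n}\Bigr)\biggr]^2 .
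\end{equation}
To logarithmic accuracy the gap equation is then
\begin{equation}
 1=G\nu\int_{-\pi}^{\pi}\frac{dp}{4\pi}\,
  \frac{\tanh[E_p(\md)/2T]}{E_p(\md)}\;,
\label{eq:gap}
\end{equation}
where $E_p(m)=\sqrt{\cos^2p+m^2}$.  Hence
$\Tc\sim\md\sim e^{-\pi/G\nu}$.  For $n\ll1$ we have $\nu\simeq n$ and
recover Eq.~\eqref{eq:MC}.  As $n$ grows, $\nu$ increases monotonically
to $1$.  The one-loop $\Tc$ thus rises to a positive limit and the
vacuum condensate becomes linear in $B$, much as in Ref.~\cite{KS}.
The exact behavior is different.

\textit{Theorem.  There is a number $\alpha>0$ such that, for every
$N$, $g>0$ and $W$, the following holds with some constant $C$ and all
$n\ge C$.  At $T=0$,
\begin{equation}
 \Sigma(0^+)\le C\,n^{3/4}\sqrt{\ln n}\;.
\label{eq:thm0}
\end{equation}
At every $T\ge Cn^{-\alpha}$ there are $C',\theta>0$, depending also on
$n$ and $T$, for which
\begin{equation}
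 \Sigma(m)\le C'm^\theta\qquad(0<m\le1)\;.
\label{eq:thmT}
\end{equation}
In particular $\Sigma(0^+)=0$ there, and
$\Tc\le C\Lambda\,(2\pi\Lambda^2/eB)^\alpha$.}

In the proof $C$ denotes constants that depend only on $N$, $g$ and
$W$, and $L$ is as large as needed.  The operator, Hilbert-Schmidt and
trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.  The
kernel of $P$ is a sum over torus images of terms of modulus
$n\,e^{-\pi n|\mathbf r-\mathbf r'|^2/2}$.  For $n\ge1$ this gives
\begin{gather}
 \|\chi_xP\chi_y\|\le Ce^{-|x-y|}\;,\qquad \tr u_x=n+O(1)\;,\notag\\
 \|(1-\chi_x)P\chi_x\|_2^2=\sum_{y\ne x}\tr u_xu_y\le C\sqrt n\;,
\label{eq:edge}\\
 \|\chi_xP\|_1\le\sum_y\|\chi_xP\chi_y\|_2\|\chi_yP\|_2\le Cn\;.\notag
\end{gather}
The second line holds because only a boundary strip of width
$n^{-1/2}$ contributes.  For arbitrary matrices $t_i$ in place of $U_i$
we also have
\begin{equation}
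 \|h(t)\|\le\max_i\|t_i\|\;,\qquad
 \|h(t)\|_1\le Cn\sum_i\|t_i\|\;.
\label{eq:hnorm}
\end{equation}
In Fock space we use $\|\psi^\dagger X\psi\|\le\|X\|_1$.

We shall need the cost of freezing a set $\Omega$ of links.  Let $H(t)$
be the Hamiltonian of the remaining variables, obtained by setting
$U_i=t_i$ on $\Omega$ and deleting the Laplacians and the terms of $W$
that involve $\Omega$.  For group-valued $t$, put each link of $\Omega$
in a wave packet of width $w$ that is even under inversion of
$t_i^{-1}U_i$.  Its kinetic energy is $O(w^{-2})$, and the mean of
$U_i$ is $t_i+O(w^2)$, which changes the quark term by $O(nw^2)$.  With
$w=n^{-1/4}$ we obtain
\begin{equation}
 \langle\text{packets}|H|\text{packets}\rangle
 \le H(t)+C\sqrt n\,|\Omega|\;.
\label{eq:freeze}
\end{equation}

This already settles the vacuum.  Let $e(m)$ be the ground-state energy
density, and let $e_0(m)=-Nn\int_{-\pi}^\pi E_p(m)\,dp/2\pi$ be that of
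free quarks.  Freezing all links at $1$ gives $e\le e_0+C\sqrt n$.  For
a lower bound we drop the Laplacians and minimize over static $U$.  The
hopping matrix $V_z=\sum_xu_x\otimes U_{x,z}$ is a contraction on the
LLL.  Its trace distance from the unitary factor in its polar
decomposition is at most
\begin{align}
 \tr(1-V_z^\dagger V_z)
 &=\sum_{x\ne y}\tr(u_xu_y)\,\tr(1-U_{x,z}^\dagger U_{y,z})\notag\\
 &\le C\sqrt n\,L^2\;.
\end{align}
Unitary hopping matrices can be removed by a $z$-dependent change of
basis, except on one layer, which is negligible as $L\to\infty$.
Therefore
\begin{equation}
 e(m)=e_0(m)+O(\sqrt n)
\label{eq:free}
\end{equation}
uniformly in $m$.  Since $e$ is concave and even, for $0<m\le1/2$,
\begin{equation}
 \Sigma(0^+)\le\frac{e(0)-e(m)}{m}
 \le C\Bigl(nm\ln\frac1m+\frac{\sqrt n}{m}\Bigr)\;.
\end{equation}
The choice $m=n^{-1/4}(\ln n)^{-1/2}$ proves Eq.~\eqref{eq:thm0}.

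We now turn to $T=1/\beta>0$.  From here on $K$ denotes a quantity of
the form $C(1+\beta)^p$, with $p$ a pure number.  It may grow from one
occurrence to the next, but only finitely many times.  It suffices to
prove Eq.~\eqref{eq:thmT} for $n\ge K$, since the final $p$ then gives
$\alpha=1/p$.

Multiply the lower component of $\psi$ by $\varepsilon=(-1)^z$ and
diagonalize $\sigma_1$.  This yields two fields $c_\pm$ with one-body
Hamiltonians
\begin{equation}
 h_\pm=h(U)\pm m\varepsilon P\;,\qquad
 \varepsilon h_-\varepsilon=-h_+\;.
\label{eq:hpm}
\end{equation}
We enlarge the transverse space from the range of $P$ to the
finite-dimensional space $\bigoplus_x\chi_x\operatorname{ran}P$.  The
added modes decouple, because $h_\pm=Ph_\pm P$.  The site projectors
$\chi_i$ now split any one-body operator into blocks
$X_{ij}=\chi_iX\chi_j$.

Call $X$ \textit{local} if $\|X_{ij}\|\le Ke^{-|i-j|/K}$.  Products of
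local operators are local.  So is the inverse of a local $X$ with
$\|X^{-1}\|\le K$, because conjugation with $e^{\eta|\,\cdot\,-j|}$
changes $X$ by at most $K\eta$ for $\eta\le1/K$~\cite{CT}.  The same
conjugation with $\eta=1/2$ leaves $h_\pm$ bounded by $C$, so the
evolution over an imaginary time $\le1$ is local.  Finally, for
$0\le\tau\le\beta$ the function
\begin{equation}
 F_\tau(\zeta)=\frac{e^{\tau\zeta}}{1+e^{\beta\zeta}}
\end{equation}
is analytic and bounded by $1$ for
$|\operatorname{Im}\zeta|\le\pi/2\beta$.  By Cauchy's formula
$F_\tau(h_\pm)$ is local.

The Feynman-Kac formula expresses $Z=\Tr e^{-\beta H}$ as an integral
over Brownian loops $U(\tau)$ with weight
$e^{-\int W}\det M_+\det M_-$.  To define $M_\pm$, cut $[0,\beta]$ into
$N_\tau=\lceil\beta\rceil$ equal slices.  Let $\mathsf T_\pm$ move a
one-body state to the next slice by the exact time-ordered evolution
under $h_\pm(U(\tau))$, with antiperiodic boundary conditions.  Then
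$M_\pm=1-\mathsf T_\pm$, and $S_\pm=M_\pm^{-1}$ is the time-ordered
propagator, equal to $\langle cc^\dagger\rangle$ at equal
times~\cite{BSS}.  Site blocks are understood to include the slice
index.  Equation~\eqref{eq:hpm} gives
$\varepsilon\mathsf T_-\varepsilon=(\mathsf T_+^\dagger)^{-1}$.
Together with $\tr h_\pm=0$ this implies
\begin{equation}
 \det M_-=\overline{\det M_+}\;,\qquad
 S_+^\dagger=\varepsilon(1-S_-)\varepsilon\;.
\label{eq:conj}
\end{equation}
The weight therefore defines a probability measure.  We write $M=M_+$
and $S=S_+$.

Consider a minor $\det S_{IJ}$, formed with unit vectors that each live
on one site and one slice.  By Wick's theorem it is a correlator of the
field $c_+$ in the background $U$.  By Eq.~\eqref{eq:conj} its complex
conjugate is, up to sign, a correlator of $c_-$.  The average of their
product is thus bounded by a time-ordered thermal correlator of
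operators of norm one.  H\"older's inequality for traces gives
\begin{equation}
 \bigl\langle|\det S_{IJ}|^2\bigr\rangle\le1
\label{eq:minor}
\end{equation}
for minors of every size.

Our aim is to show that, for some $s\in(0,1/2]$,
\begin{equation}
 \bigl\langle\|S_{ij}\|^s\bigr\rangle\le C'e^{-|i-j|/C'}\;,\qquad
 \bigl\langle\|S_{ij}\|^2\bigr\rangle\le C'\;,
\label{eq:aim}
\end{equation}
with $C'$ independent of $m$ and $L$.  For $\beta\le1/4$ we have
$\|M-2\|\le e^{1/2}-1$, so $S$ is local for every history and there is
nothing to prove.  We assume $\beta>1/4$ from now on.

Let us first show that the links are almost static.  Denote the time
average of $U_i$ by $\bar U_i$, and put
\begin{equation}
 v_i=\int_0^\beta\frac{d\tau}{\beta}\|U_i-\bar U_i\|_2^2
 =\int_0^\beta\frac{d\tau}{\beta}\re\tr U_i^\dagger(U_i-\bar U_i)\;.
\label{eq:v}
\end{equation}
Given any $\delta=1/K$, we claim that for $n\ge K$ and every set $\cA$
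of links,
\begin{equation}
 \Prob\bigl(v_i>\delta^2\text{ for all }i\in\cA\bigr)
 \le e^{-n|\cA|/K}\;.
\label{eq:rare}
\end{equation}

Let $\Omega$ consist of the links within a distance $\rho\ge1$ of
$\cA$, so that $|\Omega|\le C\rho^3|\cA|$.  Put
$\Phi(t)=\ln\Tr e^{-\beta H(t)}$, and let $\Phi_*$ be its maximum over
group-valued $t$.  Equation~\eqref{eq:freeze} and the variational
principle give $\ln Z\ge\Phi_*-C\beta\sqrt n|\Omega|$.  The weight is
positive, so deleting the terms of $W$ that involve $\Omega$ costs at
most a factor $e^{C\beta|\Omega|}$.  The Brownian measure has mass at
most $C$ per link.  Hence the probability in Eq.~\eqref{eq:rare} is at
most
\begin{equation}
 e^{K\sqrt n|\Omega|-\Phi_*}\sup\mathcal Z\;,\qquad
 \mathcal Z=\Tr\,\mathcal Te^{-\int_0^\beta H(U(\tau))d\tau}\;.
\label{eq:prob}
\end{equation}
Here $\mathcal T$ is time ordering, and the supremum runs over
histories on $\Omega$ with $v_i>\delta^2$ on $\cA$.

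We bound $\mathcal Z$ by a non-unitary change of basis, in the spirit
of Ref.~\cite{MS}.  Let $D_i=U_i-\bar U_i$ on $\cA$ and $D_i=0$
elsewhere.  For $0<\lambda\le1/(1+\beta)$ define the Hermitian operator
\begin{equation}
 Y(\tau)=\lambda\int_0^\tau h(D(\tau'))\,d\tau'\;.
\end{equation}
It obeys $\|Y\|\le2$ and $Y(0)=Y(\beta)=0$.  Conjugating the evolution
with $\exp\sum_\pm c_\pm^\dagger Yc_\pm$ therefore leaves $\mathcal Z$
unchanged.  It does not affect the bosonic terms, and it replaces
$h_\pm$ by
\begin{equation}
 e^Yh_\pm e^{-Y}-(\partial_\tau e^Y)e^{-Y}
 =h_\pm-\dot Y+[Y,h_\pm]+\mathcal R\;.
\end{equation}
Every term in the expansion of $\mathcal R$ has at least two factors
from $Y,\dot Y$.  Thus $\|\mathcal R\|_1\le K\lambda^2n|\cA|$ by
Eq.~\eqref{eq:hnorm}.  The commutator is anti-Hermitian.  In the
Trotter product for $\mathcal Z$ the anti-Hermitian parts give unitary
factors, which drop out of H\"older's inequality.  We are left with
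\begin{equation}
 \ln\mathcal Z\le\int_0^\beta\frac{d\tau}{\beta}\,
 \Phi\bigl(U(\tau)-\lambda D(\tau)\bigr)+K\lambda^2n|\cA|\;.
\label{eq:holder}
\end{equation}
A time-dependent link is thus bounded by a weakened static one.

To compute the effect of this weakening, fix $U=U(\tau)$, $D=D(\tau)$
and $\lambda'\in[0,\lambda]$.  Let
$\Gamma_\pm=\langle c_\pm c_\pm^\dagger\rangle$ in the Gibbs state of
$H'=H(U-\lambda'D)$.  Then
\begin{equation}
 \frac{d}{d\lambda'}\Phi(U-\lambda'D)
 =-\beta\sum_\pm\tr\bigl[\Gamma_\pm h(D)\bigr]\;.
\label{eq:deriv}
\end{equation}
We suppress the index $\pm$ and approximate $\Gamma$ twice near an end
point $j=(x,z)$ of a link in $\cA$.

Let $k$ be $h_\pm$ with the links set to $U$ on $\Omega$ and to $1$
outside, and let $\Gamma_0=F_\beta(k)$.  Let $k'$ be the one-body
operator in $H'$, which depends on the dynamical links outside
$\Omega$.  For one-body vectors $f,f'$ consider
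\begin{equation}
 \varphi(\tau')=\bigl\langle e^{\tau'H'}c\bigl(F_{\tau'}(k)f\bigr)
 e^{-\tau'H'}c^\dagger(f')\bigr\rangle\;.
\end{equation}
Cyclicity of the trace gives
$\varphi(0)-\varphi(\beta)=(f,(\Gamma-\Gamma_0)f')$.  Since
$[H',c(f)]=-c(k'f)$, H\"older's inequality gives
$|\dot\varphi|\le\sup\|(k-k')F_{\tau'}(k)f\|\,\|f'\|$, with the
supremum over the outside links.  The difference $k-k'$ consists of a
part of norm at most $2\lambda$ and of hopping terms outside $\Omega$.
As $F_{\tau'}(k)$ is local, we obtain
\begin{equation}
 \|\chi_jP(\Gamma-\Gamma_0)\|\le K(\lambda+e^{-\rho/K})\;.
\label{eq:app1}
\end{equation}

Next let $k_x$ be obtained from $k$ by copying the links of the column
$x$ to all other columns, and let $\Gamma_x=F_\beta(k_x)$.  Then $k_x$
is $P$ times a one-dimensional Hamiltonian, and $k-k_x$ is a bounded
operator times $(1-\chi_x)P$.  The resolvent identity, Cauchy's formula
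and Eq.~\eqref{eq:edge} give
\begin{equation}
 \|(\Gamma_0-\Gamma_x)P\chi_j\|_2
 \le K\|(1-\chi_x)P\chi_x\|_2\le Kn^{1/4}\;.
\label{eq:app2}
\end{equation}
In one dimension the links can be rotated away, apart from one at
distance $L/2$ whose effect vanishes as $L\to\infty$.  The element of
$\Gamma_x$ across the link $i$ of the column $x$ is therefore
$\frac12\kappa\,P\otimes U_i$, where
\begin{equation}
 \kappa=\int_{-\pi}^\pi\frac{dp}{2\pi}\,\frac{\cos^2p}{E_p(m)}
 \tanh\frac{\beta E_p(m)}{2}\ge\frac1C\;.
\end{equation}

In the trace in Eq.~\eqref{eq:deriv} the error~\eqref{eq:app1} is
multiplied by $\|P\chi_x\|_1\le Cn$, and the error~\eqref{eq:app2} by
$\|P\chi_x\|_2\le C\sqrt n$.  So each $i\in\cA$ contributes
$-\beta\kappa n\re\tr U_i^\dagger D_i$, up to an error
$Kn(\lambda+e^{-\rho/K}+n^{-1/4})$.  We integrate over $\lambda'$, use
$\Phi(U)\le\Phi_*$, and insert the result in Eq.~\eqref{eq:holder}.
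With Eq.~\eqref{eq:v} this gives
\begin{equation}
 \ln\mathcal Z\le\Phi_*-\lambda n|\cA|
 \bigl[\beta\kappa\delta^2-K(\lambda+e^{-\rho/K}+n^{-1/4})\bigr].
\end{equation}
Choose $\lambda$, $\rho$ and a lower bound on $n$ so that the bracket
exceeds $\beta\kappa\delta^2/2$.  This is possible with $1/\lambda$,
$\rho$ and that bound all at most $K$.  The gain $n|\cA|/K$ then beats
the cost $K\sqrt n|\cA|$ in Eq.~\eqref{eq:prob} for $n\ge K$, which
proves Eq.~\eqref{eq:rare}.

Non-static links still have a positive density, and $S$ can be
arbitrarily large near them.  We now reduce their effect to a finite
number of modes per site.  Let $M_0$ be $M$ in the static background
$\bar U$.  It is a normal matrix with eigenvalues
$1-\mu\,e^{i\pi(2l+1)/N_\tau}$, where $\mu>0$ and $l$ is an integer.
Hence $\|M_0^{-1}\|\le N_\tau$, which expresses the Matsubara gap.  By
Duhamel's formula $\Delta=M-M_0$ is local, obeys $\Delta=P\Delta P$,
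and satisfies
\begin{equation}
 \|\Delta\chi_j\|+\|\chi_j\Delta\|
 \le K\sum_ie^{-|i-j|/K}\sqrt{v_i}\;.
\label{eq:duhamel}
\end{equation}

Call a site \textit{marked} if a link with $v_i>\delta^2$ lies within a
distance $K\ln(1/\delta)$.  Since $v_i\le N$, this distance can be
chosen so that Eq.~\eqref{eq:duhamel} is at most $K\delta$ at unmarked
sites.  Let $\Pi_j$ project on the eigenvectors of $\chi_jP\chi_j$ with
eigenvalue above $\delta^2$, on all slices.  It is independent of $U$,
its rank is at most $r=CN_\tau n/\delta^2$, and
$\|P(\chi_j-\Pi_j)\|\le\delta$.  Put
\begin{equation}
 \Pi=\sum_{j\text{ marked}}\Pi_j\;,\qquad X=\Pi\Delta\Pi\;.
\end{equation}
The blocks of $\Delta-X$ are bounded both by $K\delta$ and by
$Ke^{-|i-j|/K}$, with $K$ independent of $\delta$.  Summing the
geometric mean over rows and columns gives
$\|\Delta-X\|\le K\sqrt\delta$.  We now fix $\delta=1/K$ so that this
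is below $1/(2N_\tau)$.  Then $S_1=(M-X)^{-1}$ is local for every
history, and $r\le Kn$.

Marked sites are also rare.  Let $b\le K$ be the number of links within
the marking distance of a site.  If $q$ given sites are marked, we can
assign a responsible link to each in at most $b^q$ ways, and at least
$q/b$ of these links are distinct.  Equation~\eqref{eq:rare} gives, for
$n\ge K$,
\begin{equation}
 \Prob(q\text{ given sites are marked})\le e^{-nq/K}\;.
\label{eq:marked}
\end{equation}

The resolvent identity yields
\begin{equation}
 S=S_1-S_1XR\,\Pi S_1\;,
\label{eq:SR}
\end{equation}
where, on the range of $\Pi$,
\begin{equation}
 R=(\Pi+\Pi S_1X)^{-1}=\Pi-\Pi SX\;.
\label{eq:R}
\end{equation}
Choose fixed orthonormal bases for all the $\Pi_j$, with each vector on
a single slice.  We label the vectors by $a$ and write $|a-a'|$ for the
distance between their sites.  We set $R_{aa'}=0$ unless both sites are
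marked.  Cramer's rule and Jacobi's identity for complementary minors
give
\begin{equation}
 R_{aa'}=\sum_{\gamma}(-1)^\ell\,\det R_{\gamma\gamma}
 \prod_{l=1}^{\ell}(S_1X)_{\gamma_{l-1}\gamma_l}\;.
\label{eq:paths}
\end{equation}
The sum is over paths $\gamma=(a=\gamma_0,\dots,\gamma_\ell=a')$ of
distinct labels on marked sites, and $\det R_{\gamma\gamma}$ is the
principal minor on those labels.  Expand this minor column by column,
using the second form of $R$ in Eq.~\eqref{eq:R}.  The result is a sum
of minors of $S$, multiplied by entries of $X$.  These entries obey the
non-random bound $Ke^{-|a-a'|/K}$, whose sum over all labels is at most
$Kr$.  So Eq.~\eqref{eq:minor} and Minkowski's inequality imply
\begin{equation}
 \bigl\langle|\det R_{\gamma\gamma}|^2\bigr\rangle^{1/2}
 \le(Kr)^{\ell+1}\;.
\label{eq:Rminor}
\end{equation}

Fix $\eta=1/K$ such that $|(S_1X)_{aa'}|\le Ke^{-2\eta|a-a'|}$.  Group
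the paths by the sequence $\omega=(j_1,\dots,j_q)$ of their distinct
sites, in order of first visit.  Let $|\omega|$ be the length of the
polygon through $j_1,\dots,j_q$ and the site of $a'$.  A path in this
group has $\ell+1\le rq$, and its steps have total length at least
$|\omega|$.  We keep half of the decay and use the other half to sum
over the steps.  This gives
\begin{equation}
 |R_{aa'}|\le\sum_\omega e^{-\eta|\omega|}\,\Xi_\omega\;,\qquad
 \langle\Xi_\omega\rangle\le(Kr)^{2rq}\;,
\end{equation}
where $\Xi_\omega\ge0$ vanishes unless all sites of $\omega$ are
marked.

The factor $(Kr)^{2rq}\le e^{Kqn\ln n}$ is too large for
Eq.~\eqref{eq:marked} to compensate.  We overcome this with a
fractional moment, a device introduced for Anderson localization by
Aizenman and Molchanov~\cite{AM}.  H\"older's inequality gives
\begin{equation}
 \langle\Xi_\omega^s\rangle
 \le\Prob(\omega\text{ is marked})^{1-s}\langle\Xi_\omega\rangle^s
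 \le e^{-nq/K}
\end{equation}
for $s=1/(K\ln n)$ with $K$ large enough.  The $s$-th power is
subadditive and $|\omega|\ge|a-a'|$, so
\begin{equation}
 \langle|R_{aa'}|^s\rangle\le e^{-s\eta|a-a'|/2}
 \sum_{q\ge1}\bigl[C(s\eta)^{-3}e^{-n/K}\bigr]^q\;.
\end{equation}
Since $(s\eta)^{-3}\le K\ln^3n$, the series converges for $n\ge K$.
Equations~\eqref{eq:minor} and~\eqref{eq:R} also give
$\langle|R_{aa'}|^2\rangle\le(Kr)^2$.  Inserting these two bounds in
Eq.~\eqref{eq:SR}, where all other factors are local, proves
Eq.~\eqref{eq:aim}.  By Eq.~\eqref{eq:conj} it holds for $S_-$ as well.

It remains to bound the condensate, which is the equal-time trace of
$L^{-3}\varepsilon P\langle S_+-S_-\rangle$.  Its modulus is at most
$Nn\|\langle S_+-S_-\rangle\|$.  We have $S_+-S_-=S_+(M_--M_+)S_-$, and
$(M_--M_+)/m$ is local by Duhamel's formula.  For
$d_{ij}=\|(S_+-S_-)_{ij}\|$, Eq.~\eqref{eq:aim} and the Cauchy-Schwarz
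inequality give
\begin{equation}
 \langle d_{ij}^{s/2}\rangle\le C'm^{s/2}e^{-|i-j|/C'}\;,\qquad
 \langle d_{ij}^2\rangle\le C'\;,
\end{equation}
with a larger $C'$.  Interpolating between these two moments, we find
\begin{equation}
 \langle d_{ij}\rangle\le
 \langle d_{ij}^{s/2}\rangle^{\frac{2}{4-s}}
 \langle d_{ij}^2\rangle^{\frac{2-s}{4-s}}
 \le C'm^{\frac{s}{4-s}}e^{-|i-j|/C'} .
\end{equation}
Summing over rows and columns gives Eq.~\eqref{eq:thmT} with
$\theta=s/(4-s)$, uniformly in $L$.  This completes the proof.

Let us compare the result with the proposal of Ref.~\cite{FH}.  At
$T=0$ that work left a competition between two terms of order $eB$.  In
the present model Eq.~\eqref{eq:free} decides it: the condensation
energy of order $eB$ predicted by Eq.~\eqref{eq:gap} is removed
entirely.  At $T>0$ the conjectured restoration with increasing $B$
takes place at every temperature and coupling, and the catalysis cannot
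return at still larger fields.

The proof includes all mesonic fluctuations, but it does not assign the
effect to the $\pi^0$ pole.  It works through the quark determinant,
and in this respect it is closer to the sea effect of Ref.~\cite{BEK}.
The Landau states of a cell act much like flavors, so the result is
also akin to the restoration seen in simulations and hopping-expansion
resummations of many-flavor lattice QCD~\cite{Nf}.  Restoration at high
temperature in lattice gauge theory was established in Ref.~\cite{TY}.
Here the temperature may be arbitrarily low.

Finally, we state the limits of the theorem.  It is an upper bound, and
the existence of the broken phase at moderate $B$ still rests on the
usual gap equation.  We have not evaluated or optimized $\alpha$, and
we have not shown that $\Tc$ falls monotonically.  The model keeps only
the LLL, has two flavors of equal charge, and is not a gauge theory.
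Its finite resolution is essential, so the theorem covers neither the
strictly pointlike NJL vertex nor QCD, where gluons of momentum
$\sqrt{eB}$ remain available.  It does suggest that any catalysis of
$\Tc$ in QCD at asymptotically large $B$ would have to come from these
hard gluons.

\end{document}
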